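\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb R\mathrm P}
\newcommand{\CP}{\mathbb C\mathrm P}
\newcommand{\HP}{\mathbb H\mathrm P}
\newcommand{\qed}{\quad \textbf{q.e.d.}}

\title{A short proof of the classification of involutions on $S^6$\\ with 3-dimensional fixed point set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Olbermann's classification of the involutions on $S^6$ whose fixed point set has dimension three. One elementary lemma on integer matrices takes the place of the surgery obstruction groups, and the relevant bordism group is read off from an exact sequence.
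\end{abstract}

\section{Introduction}

Manifolds, embeddings and involutions are smooth throughout.

If an involution on $S^6$ has a 3-dimensional fixed point set $M$, then $M$ is a $\Z_2$-homology sphere by a theorem of P.A.~Smith \cite{Bre}. One may ask which $M$ occur, how they can be knotted, and how many involutions belong to a given embedding.

For $M=S^3$ the isotopy classes of embeddings form Haefliger's group $C^3_3\cong\Z$ \cite{Hae}. The knots which occur were determined by Li and L\"u \cite{LL} and Su \cite{Su}, by way of free involutions on homotopy $\CP^3$'s. For a general $\Z_2$-homology sphere $M$, Skopenkov \cite{Sko} showed that $C^3_3$ acts freely, by connected sum, on the set $Emb(M,S^6)$ of isotopy classes, and that the Whitney invariant identifies the set of orbits with $H_1(M)$. The three questions were answered completely by Olbermann \cite{Olb3}, building on \cite{Olb1,Olb2}. We reprove his main result, including the existence statement.

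\begin{thm}[Olbermann]\label{main}
Let $M$ be a $\Z_2$-homology 3-sphere. The embeddings $i:M\to S^6$ onto fixed point sets of involutions have Whitney invariant $0$, and their isotopy classes form exactly one orbit of the free action of $2\Z\subset\Z\cong C^3_3$. Each such $i$ belongs to exactly four involutions, up to equivariant diffeomorphism relative to $i$. For $M=S^3$ the orbit consists of the even knots.
\end{thm}

Let $Emb_{\Z_2}(M,S^6)$ be the set of pairs $(\tau,i)$, where $i$ embeds $M$ onto the fixed point set of the involution $\tau$, modulo equivariant diffeomorphisms commuting with the embeddings. Since $\tau$ reverses the orientation of $S^6$, such diffeomorphisms can always be taken to preserve it. For oriented $M$, let $Inv_M(S^6)$ be the quotient of this set by the orientation-preserving diffeomorphisms of $M$.

\begin{thm}[Olbermann]\label{inv}
Equivariant connected sum makes $Inv_{S^3}(S^6)$ a group isomorphic to $\Z\oplus\Z_4$. For each oriented $\Z_2$-homology 3-sphere $M$, it defines a free and transitive action of this group on $Inv_M(S^6)$.
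\end{thm}

We keep Olbermann's framework. The quotient of the exterior of $M$ is a nullbordism of $M\times\RP^2$ over a space $Q$, and changes of its boundary parametrization are measured by mapping tori. The reflection argument for the Whitney invariant is also his. What we replace are the two hard parts of the proof.

\begin{itemize}
\item In \cite{Olb2,Olb3}, existence rests on an analysis of the intersection form by universal coefficient spectral sequences and on Wall's computation of $L_6$. Uniqueness rests on Kreck's obstruction in the monoid $l_7$ and on Wall's computation of $L_7$. Here both follow from Lemma \ref{forms}, which is linear algebra modulo 2 together with the Euclidean algorithm. We apply it to the intersection form of a closed 2-connected manifold, which has neither torsion nor a radical.
\item In \cite{Olb1} the bordism group is computed with Atiyah-Hirzebruch and Adams spectral sequences, and the image of its transfer is a further theorem of \cite{Olb2}. Here both come from the Wang sequence of the bundle $\RP^2\to\CP^3/j\to S^4$. The extension problem and the evenness in Theorem \ref{main} are settled together, by the fact that a double cover bounds an interval bundle.
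\end{itemize}

This bundle and the group $\Omega_3^{Spin}(\RP^2)$ already appear in \cite{Olb3}, where they serve to find a generator of the torsion once the bordism group is known. Exact sequences of this kind are a standard tool, see e.g.\ \cite{DDK}. Classifying stably and then cancelling is a strategy of Hambleton and Kreck, see \cite{Kre}. Complementary Lagrangians are the basis of odd-dimensional surgery \cite[Chapter 6]{Wal}, and our description of $\Z[\Z_2]$ by pairs of integers is Rim's square.

We use no result of \cite{Olb1,Olb2,Olb3}. The classification of certain free involutions, which is also given in \cite{Olb3}, is a separate theorem and is not treated here.

\begin{remark}
In \cite{Olb3} these involutions are also called conjugations. They do satisfy the conjugation equation of \cite{HHP}: the equivariant Thom class of a fixed point lifts the generator of $H^6(S^6;\Z_2)$, and it restricts to $mu^3\in H^*(M;\Z_2)[u]$, where $m$ generates $H^3(M;\Z_2)$.
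\end{remark}

\section{Preliminaries}

From now on $M$ is an oriented $\Z_2$-homology 3-sphere. Thus $H_1(M)$ has odd order, $H_2(M)=0$, and $M$ has a unique spin structure. Let $\Lambda=\Z[T]/(T^2-1)$, and let $\Z_\pm$ be the module $\Z$ with $T=\pm1$. Apart from Theorems \ref{sko} and \ref{kreck} below and basic differential topology, we use the following classical facts.
\begin{itemize}
\item $\Omega_n^{Spin}=0$ for $n=3,5,6$, and $\Omega_4^{Spin}\cong\Z$ is generated by the K3 surface $K$, which has $p_1=-48$ \cite{Mil}.
\item $\pi_3^s(\RP^2)\cong\Z_4$. This is the relation $\langle2,\eta,2\rangle=\eta^2$ \cite{Tod}.
\item Homotopy 6-spheres are diffeomorphic to $S^6$ \cite{KM}. A 7-dimensional $h$-cobordism (relative boundary) with fundamental group $\Z_2$ is a product, since $Wh(\Z_2)=0$.
\item A finitely generated $\Z$-free $\Lambda$-module is a sum of copies of $\Lambda$, $\Z_+$ and $\Z_-$ \cite[\S74]{CR}.
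\end{itemize}

\subsection{Embeddings in $S^6$}

For a closed oriented 6-manifold $Y$ and $x\in H^2(Y)$ put
$$a(Y,x)=\tfrac1{24}\langle p_1(Y)x-4x^3,[Y]\rangle,\qquad d(Y,x)=\langle x^3,[Y]\rangle .$$

\begin{thm}[{\cite[\S1]{Sko}}]\label{sko}
The group $C^3_3\cong\Z$ acts freely on $Emb(M,S^6)$, and the orbits are the fibers of the Whitney invariant $w:Emb(M,S^6)\to H_1(M)$. For a reflection $\sigma$ of $S^6$ one has $w(\sigma i)=-w(i)$.

Suppose that $w(i)=w(i')$. Glue the exteriors $V,V'$ of $i,i'$ by a suitable isomorphism of the oriented normal bundles (one which, away from a ball in $M$, comes from an isotopy). If $x\in H^2(V\cup-V')$ restricts on both parts to the Alexander dual of $[M]$, then $i$ and $i'$ differ by the element $a(V\cup-V',x)$ of $\Z\cong C^3_3$.
\end{thm}

An orientation-preserving diffeomorphism of $S^6$ is isotopic to one which is the identity on a ball containing $i(M)$. So composing $i$ with it does not change the isotopy class, and there is a forgetful map $Emb_{\Z_2}(M,S^6)\to Emb(M,S^6)$. By isotopy extension, its fiber over $i$ is the set of involutions counted in Theorem \ref{main}.

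\subsection{Fillings of $M\times\RP^2$}

Let $j$ be the fiberwise antipodal map of the bundle $S^2=\CP^1\to\CP^\infty\to\HP^\infty$, and let $Q=\CP^\infty/j$. Then
$$\RP^2\to Q\to\HP^\infty$$
is the universal $\RP^2$-bundle with structure group $SU(2)$. We write $L$ for the real line bundle of the double cover $\CP^\infty\to Q$, and for all its pullbacks.

A \emph{$Q$-manifold} is a compact manifold $W$ with a map to $Q$ and a spin structure on $TW\oplus L$. The disk bundle of $L$ is then a spin manifold, and so is its sphere bundle, the double cover $\tilde W$. The equivariant map $\tilde W\to\CP^\infty$ defines a class $x\in H^2(\tilde W)$. For $R\subseteq Q$, let $\Omega_n(R;L)$ be the bordism group of closed $Q$-manifolds mapping to $R$. We put $\Omega=\Omega_6(Q;L)$. Evaluating $a$ and $d$ on $(\tilde W,x)$ gives homomorphisms $a:\Omega\to\mathbb Q$ and $d:\Omega\to\Z$.

We have $T\RP^2\oplus L=T\RP^3|_{\RP^2}$. So a fixed spin structure on $\RP^3$ makes the fiber $\RP^2$ a $Q$-manifold, and likewise $N\times\RP^2$ for every compact spin manifold $N$.

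A \emph{filling} is a $Q$-manifold with boundary $M\times\RP^2$. Let $\Omega(M)$ be the set of fillings up to bordism relative boundary. It is non-empty because $M$ is a spin boundary, and $\Omega$ acts on it freely and transitively by disjoint union. A filling $W$ gives a closed manifold
$$X(W)=\tilde W\cup M\times D^3,$$
with an involution which is the deck transformation on $\tilde W$ and $(id,-id)$ on $M\times D^3$. We call $W$ \emph{spherical} if $X(W)\cong S^6$. We call it \emph{reduced} if it is connected and $W\to Q$ induces isomorphisms on $\pi_1$ and $\pi_2$.

A $Q$-manifold is a manifold with a normal structure in $Q\times BSpin$, and this space has $\pi_3=0$. So reduced fillings are normal 2-smoothings in Kreck's sense. Surgery below the middle dimension and the stable diffeomorphism theorem, which hold for arbitrary normal structures and involve no obstruction, then read as follows.

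\begin{thm}[{\cite[Corollary 1 and \S4]{Kre}}]\label{kreck}
Every filling is bordant to a reduced one. Two bordant reduced fillings become diffeomorphic relative boundary after connected sum with copies of $S^3\times S^3$.
\end{thm}

\subsection{Forms over $\Lambda$}

Give $\Lambda$ the involution $\bar T=-T$. We consider skew-hermitian forms $\lambda$, conjugate-linear in the first variable. Such a form is \emph{even} if $\lambda(u,u)\in2\Lambda$ for all $u$. A basis $e_1,\dots,e_k,f_1,\dots,f_k$ is \emph{hyperbolic} if its Gram matrix is $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. We write $E$ for the span of the $e_r$ and $F$ for the span of the $f_r$. Two hyperbolic bases are \emph{adjacent} if they have the same $E$ or the same $F$.

\begin{lem}\label{forms}
An even unimodular skew-hermitian form on $\Lambda^n$ has a hyperbolic basis. Any two hyperbolic bases are joined by a finite chain of adjacent ones.
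\end{lem}
Proof: Setting $T=\pm1$ identifies a matrix $P$ over $\Lambda$ with a pair $(P_+,P_-)$ of integer matrices which are congruent modulo 2. Conjugation exchanges the two, and $P$ is invertible if and only if both are. The Gram matrix $A$ of the form is determined by $A_+$, since $A_-=-A_+^t$. A base change $P$ replaces $A_+$ by $P_-^tA_+P_+$.

Modulo 2, the matrix $A_+$ is nonsingular and alternating. Hence $n=2k$, and since $GL_n(\Z)\to GL_n(\Z_2)$ is onto, there is $P_+\in GL_n(\Z)$ with $P_+^tA_+P_+\equiv J$ modulo 2. For every such $P_+$, the equation
$$P_-^tA_+P_+=J$$
has a unique solution $P_-\in GL_n(\Z)$, and $P_-\equiv P_+$ modulo 2. This gives a hyperbolic basis.

For $A=J$, the same argument shows that $P\mapsto P_+$ identifies the group of base changes between hyperbolic bases with
$$\Gamma=\{U\in GL_{2k}(\Z)\mid U^tJU\equiv J \bmod 2\}.$$
If $P_+$ preserves $\Z^k\oplus0$ or $0\oplus\Z^k$, then so does $P_-$, because each of these subgroups is its own annihilator under $J$. In that case $P$ takes every hyperbolic basis to an adjacent one. So it suffices to show that $\Gamma$ is generated by its upper and lower block triangular elements.

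The standard generators
$\left(\begin{smallmatrix}I&S\\0&I\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}I&0\\S&I\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}D&0\\0&(D^t)^{-1}\end{smallmatrix}\right)$
of $Sp_{2k}(\Z_2)$, with $S$ symmetric, lift to integer matrices of the same shape. This leaves the case $U\equiv I$ modulo 2. Then $U_{11}$ is odd, and $U_{r1}$ is even for $r>1$. If $U_{r1}\neq0$, the larger of these two entries in absolute value can be decreased by adding $\pm2$ times the other. Such row operations reduce the first column to $(\pm1,0,\dots,0)^t$. Column operations of the same kind clear the rest of the first row, and by induction we arrive at a diagonal matrix. All the matrices used are triangular and lie in $\Gamma$. \qed

\section{Computation of the bordism group}

\begin{thm}\label{bord}
The homomorphism $a$ takes values in $2\Z$, and there is an isomorphism $\Omega\cong\Z\oplus\Z\oplus\Z_4$ whose first two coordinates are $a/2$ and $d$.
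\end{thm}
Proof: We begin with the fiber $\RP^2$. The Thom space of $L$ over $\RP^2$ is $\RP^3$. The spin bordism sequence of the pair $(\RP^3,\RP^2)$ is split by $N\mapsto N\times\RP^3$. Therefore
$$\Omega_n(\RP^2;L)\cong\tilde\Omega^{Spin}_{n+1}(\RP^3)\cong\Omega^{Spin}_{n-2}\oplus\tilde\Omega^{Spin}_{n+1}(\RP^2),$$
where the first summand consists of the products $N\times\RP^2$. As $\RP^2=S^1\cup_2D^2$, the second summand is an extension of the 2-torsion of $\Omega_{n-1}^{Spin}$ by $\Omega_n^{Spin}/2$, so it vanishes for $n=5,6$. For $n=2$ it is $\pi_3^s(\RP^2)\cong\Z_4$, since the map from the sphere spectrum to $MSpin$ is 3-connected. Thus
$$\Omega_6(\RP^2;L)=\Z[K\times\RP^2],\qquad\Omega_5(\RP^2;L)=0,\qquad\Omega_2(\RP^2;L)=\Z[\RP^2]\oplus\Z_4 .$$

The space $Q$ is obtained from $Q'=\CP^3/j$ by attaching cells of dimension at least 8, so $\Omega=\Omega_6(Q';L)$. Since $Q'$ is an $\RP^2$-bundle over $S^4$, excision gives $\Omega_6(Q',\RP^2;L)\cong\Omega_2(\RP^2;L)$. The exact sequence of the pair $(Q',\RP^2)$ becomes
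\begin{equation}\label{wang}
\Z[K\times\RP^2]\longrightarrow\Omega\stackrel{s}{\longrightarrow}\Z[\RP^2]\oplus\Z_4\longrightarrow0 .
\end{equation}
Here $s[W]$ is the class of the surface $\Sigma\subset W$ which is the transverse preimage of a fiber. Its first coordinate is the degree of $\tilde\Sigma\to\CP^1$. Up to a sign convention this is $d[W]$, because $\CP^1\subset\CP^3$ is dual to $x^2$.

In the same way, the bundle $S^2\to\CP^3\to S^4$ gives an exact sequence
$$\Z[K\times S^2]=\Omega_6^{Spin}(S^2)\longrightarrow\Omega_6^{Spin}(\CP^3)\longrightarrow\Omega_2^{Spin}(S^2)=\Z\oplus\Omega_2^{Spin}.$$
The second map sends $[\CP^3]$ to $(1,0)$ and $[\tilde W]$ to $(d[W],[\tilde\Sigma])$. But $\tilde\Sigma$ is the spin boundary of the disk bundle of $L$ over $\Sigma$, so $[\tilde\Sigma]=0$ in $\Omega_2^{Spin}$. Hence $[\tilde W]$ is an integral combination of $[\CP^3]$ and $[K\times S^2]$. On these, $a$ takes the values $0$ (as $p_1(\CP^3)=4x^2$) and $-2$. So $a$ is even on $\Omega$.

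Finally, $a/2$ is $\pm1$ on $K\times\RP^2$, so \eqref{wang} shows that $(a/2,s)$ is an isomorphism. \qed

\section{Involutions on $S^6$ and their exteriors}

\subsection{The homology of the exterior}

\begin{lem}\label{hom}
Let $X=V\cup M\times D^3$ be a closed 2-connected 6-manifold with an involution $\tau$ which is free on $V$ and equal to $(id,-id)$ on $M\times D^3$. Suppose that the meridian $S^2=pt\times S^2$ has infinite order in $H_2(V)$. Then:
\begin{enumerate}
\item $V$ is simply-connected, the meridian generates $H_2(V)$, and $\pi_3(V)\to H_3(X)$ is onto.
\item $H_3(X)$ is a free $\Lambda$-module.
\item If $H_3(X)=0$, then $H_*(V/\tau,\RP^2)=0$.
\end{enumerate}
\end{lem}
Proof: As $M$ has codimension 3, $V$ is simply-connected. We have $H_n(X,V)\cong H_{n-3}(M)$. The map $H_6(X)\to H_6(X,V)$ is an isomorphism, and $H_3(X,V)\to H_2(V)$ is injective by hypothesis. So the sequence of the pair $(X,V)$ shows that the meridian generates $H_2(V)$, that $H_n(V)=0$ for $n>3$, and that
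$$0\to H_1(M)\otimes\Z_-\to H_3(V)\to H_3(X)\to0$$
is exact. With the Hurewicz theorem this proves the first claim.

The chain complex of $(V,S^2)$ is $\Lambda$-free, and its only homology group is $H_3(V)$. Thus, in terms of group homology,
$$H_{n+3}(V/\tau,\RP^2)\cong H_n(\Z_2;H_3(V))\cong H_n(\Z_2;H_3(X)).$$
The second isomorphism holds because a module of odd order on which $T=-1$ has no homology, even in degree 0. This proves the third claim. It also shows that $H_n(\Z_2;H_3(X))=0$ for $n>3$. So the $\Z$-free module $H_3(X)$ has no summand $\Z_\pm$, and it is therefore $\Lambda$-free. \qed

\bigskip

The lemma applies if $X\cong S^6$, since then $H_3(X,V)$ injects into $H_2(V)$. In particular spherical fillings are reduced. It also applies to $X(W)$ for every reduced filling $W$. Indeed, $\tilde W$ is then simply-connected and the meridian generates $H_2(\tilde W)\cong\Z$, so $X(W)$ is 2-connected.

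A \emph{framed involution} is an involution $\tau$ on $S^6$ together with an orientation-preserving equivariant embedding of $M\times D^3$ as a tubular neighbourhood of the fixed point set. Every pair $(\tau,i)$ can be framed: the normal bundle of $M$ is spin, hence trivial, as $BSpin(3)$ is 3-connected. Write $S^6=V\cup M\times D^3$ and $W=V/\tau$. Knowing the framed involution up to equivariant diffeomorphism relative to $M\times D^3$ is the same as knowing $W$ up to diffeomorphism relative to $\partial W=M\times\RP^2$.

\begin{lem}\label{struct}
The $Q$-structure on $M\times\RP^2$ extends to $W$, uniquely up to homotopy relative boundary. So a framed involution determines a class $[W]\in\Omega(M)$.
\end{lem}
Proof: Since $\tau$ reverses orientation, Poincar\'e duality and Lemma \ref{hom} give
$$H^n(W,\partial W;\Z_-)\cong H_{6-n}(\RP^2)=0,\qquad H^n(W,\partial W;\Z_2)\cong H_{6-n}(\RP^2;\Z_2)=0$$
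for $n\le3$. The first groups, for $n=3,2$, contain the obstructions to existence and uniqueness of an equivariant extension $V\to\CP^\infty$. The second groups contain those for the orientation and spin structure of $TW\oplus L$. \qed

\subsection{Existence and uniqueness in a bordism class}

\begin{thm}\label{surg}
Every class in $\Omega(M)$ contains a spherical filling, and this filling is unique up to diffeomorphism relative boundary.
\end{thm}
Proof: Let $Z$ be any reduced filling, and orient $X(Z)$ by $M\times D^3$. By Lemma \ref{hom}, $H=H_3(X(Z))$ is $\Lambda$-free, and its elements are represented by lifts to $\tilde Z$ of generically immersed 3-spheres in $Z$. Intersection numbers in $X(Z)$ satisfy $Tu\cdot Tv=-u\cdot v$. So
$$\lambda(u,v)=u\cdot v+(u\cdot Tv)\,T$$
is a skew-hermitian form on $H$, and it is unimodular by Poincar\'e duality. It is even, because the deck transformation acts freely on the intersection of a sphere in $\tilde Z$ with its translate. By Lemma \ref{forms} there is a hyperbolic basis. We make three observations about any such basis.

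\medskip\noindent
(i) \emph{A basis of $E$, and likewise of $F$, is represented by disjoint framed embedded spheres in $Z$.}

Start with generically immersed spheres. The intersection points of different spheres cancel algebraically, since $\lambda$ vanishes on $E$. A double point of the sphere representing $e_r$ carries the group element $1$ or $T$. Those of type $T$ have signs, with sum $\pm\frac12\,e_r\cdot Te_r=0$. Those of type 1 count only modulo 2, and we make their number even by inserting a local double point if necessary. Now the Whitney trick applies \cite[Theorem 5.2]{Wal}. The normal bundles are trivial as $\pi_2(SO(3))=0$.

\medskip
Let $Z_E$ and $Z_F$ denote the results of surgery on any such systems of framed spheres.

\medskip\noindent
(ii) \emph{$Z_E$ is a spherical filling bordant to $Z$.}

The map to $Q$ extends over the trace because $\pi_3(Q)=0$, and spin structures always extend over 4-handles. The manifold $X(Z_E)$ arises from the 2-connected manifold $X(Z)$ by surgery on $2k$ disjoint spheres which represent half of a symplectic $\Z$-basis of $H$. So it is a homotopy sphere \cite[Lemma 7.1]{KM}, and hence diffeomorphic to $S^6$.

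\medskip\noindent
(iii) \emph{$Z_E\cong Z_F$ relative boundary.}

Glue the two traces along $Z$. This gives a cobordism from $Z_E$ to $Z_F$ with $k$ handles of index 3 and $k$ handles of index 4, so both ends have the same fundamental group $\Z_2$ as the cobordism. The belt spheres of the 3-handles represent a basis of $E$, and the attaching spheres of the 4-handles represent a basis of $F$. The boundary map of the handle chain complex over $\Lambda$ is therefore given by the unimodular pairing $\lambda:E\times F\to\Lambda$. So we have an $h$-cobordism, and it is a product.

\medskip
In (iii) the choices made for $E$ and for $F$ are independent of each other. Hence the common diffeomorphism type of $Z_E$ and $Z_F$ is determined by $E$ alone, and also by $F$ alone. It is thus the same for adjacent hyperbolic bases, and by Lemma \ref{forms} it is the same for all of them.

Existence follows from Theorem \ref{kreck} and (ii). For uniqueness, let $W_0$ and $W_1$ be bordant spherical fillings. Theorem \ref{kreck} gives a reduced filling
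$$Z=W_0\,\#\,k(S^3\times S^3)\cong W_1\,\#\,k'(S^3\times S^3).$$
Since $X(W_0)$ and $X(W_1)$ are spheres, in each decomposition the factors of the summands $S^3\times S^3$ form a hyperbolic basis of $H$. For the first basis $Z_E\cong W_0$, and for the second $Z_E\cong W_1$. So $W_0\cong W_1$ relative boundary. \qed

\bigskip

Together with Lemma \ref{struct} this gives:

\begin{cor}\label{framed}
The class $[W]$ defines a bijection from the set of framed involutions, up to equivariant diffeomorphism relative to $M\times D^3$, to $\Omega(M)$.
\end{cor}

\subsection{Changing the parametrization}

Let $h$ be an orientation-preserving diffeomorphism of $M$, and let $g:M\to SU(2)$ be a smooth map. After an isotopy and a homotopy we may assume that $h=id$ and $g=1$ on a ball $D\subset M$. With $SU(2)$ acting through $SO(3)$, the formula
$$\phi(m,y)=(h(m),g(m)y)$$
defines equivariant diffeomorphisms of $M\times D^3$ and $M\times S^2$. So it also acts on $M\times\RP^2$ and on $L$.

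\begin{lem}\label{repar}
Composing the framed tubular neighbourhood with $\phi$ acts on $\Omega(M)$ as translation by an element $c_\phi\in\Omega$ with $a(c_\phi)=0$ and $d(c_\phi)=\pm\deg g$. If $g=1$, then $c_\phi=0$.
\end{lem}
Proof: Let $\xi$ be the $SU(2)$-bundle over the mapping torus $T_h$ with clutching function $g$ along $M$. The associated $\RP^2$-bundle is the mapping torus $T_\phi$ of $\phi$ on $M\times\RP^2$. A classifying map for $\xi$ relative to $M$ gives a map $T_\phi\to Q$ which is the standard one on $M\times\RP^2$. The spin structure on $T(M\times\RP^2)\oplus L$ is preserved by $\phi$, since this is so over $D\times\RP^2$ and $H^1(M;\Z_2)=0$. Thus $T_\phi$ is a $Q$-manifold, and we put $c_\phi=[T_\phi]$.

Reparametrizing the boundary of $W$ amounts to attaching the cylinder obtained by cutting $T_\phi$ along $M\times\RP^2$. This adds $c_\phi$ to $[W]$, because $W\times I$ is a bordism from $W\sqcup-W$ to $\partial W\times I$.

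The double cover of $T_\phi$ is the projective bundle of $\xi$. There $x^2=-c_2(\xi)$, so $d(c_\phi)=\pm\deg g$. The vertical tangent bundle has Euler class $2x$, so $p_1=p_1(T_h)+4x^2$. A mapping torus has signature zero, so $p_1(T_h)=0$ and $a(c_\phi)=0$. For the same reason $T_h$ is a spin boundary. If $g=1$, it follows that $T_\phi=T_h\times\RP^2$ bounds. \qed

\bigskip

Let $G=\ker d\subset\Omega$. By Theorem \ref{bord}, $G\cong\Z\oplus\Z_4$, with first coordinate $a/2$.

\begin{cor}\label{torsor}
The group $G$ acts freely and transitively on the non-empty set $Emb_{\Z_2}(M,S^6)$, and the map $Emb_{\Z_2}(M,S^6)\to Inv_M(S^6)$ is a bijection.
\end{cor}
Proof: By the uniqueness of equivariant tubular neighbourhoods \cite[Chapter VI]{Bre}, two framings of $(\tau,i)$ differ by an equivariant ambient isotopy relative to $M$ and an element of $[M,SO(3)]$. As $H^1(M;\Z_2)=0$, this group is $[M,SU(2)]\cong\Z$, generated by a map of degree one. Corollary \ref{framed} and Lemma \ref{repar} now give
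\begin{equation}\label{quot}
Emb_{\Z_2}(M,S^6)=\Omega(M)/\Z c,\qquad\text{where } a(c)=0 \text{ and } d(c)=\pm1 .
\end{equation}
Since $\Omega=G\oplus\Z c$, the first claim follows. The second is the case $g=1$ of Lemma \ref{repar}. \qed

\subsection{Proof of Theorems \ref{main} and \ref{inv}}

Proof of Theorem \ref{main}: Let $i$ embed $M$ as the fixed point set of $\tau$, and let $\sigma$ be a reflection. As $\sigma\tau$ preserves orientation, $\sigma i=\sigma\tau i$ is isotopic to $i$. Thus $w(i)=-w(i)$ in a group of odd order, and $w(i)=0$.

Fix a framed involution, with underlying pair $(\tau_0,i_0)$ and filling $W_0$. By Corollary \ref{torsor}, every element of $Emb_{\Z_2}(M,S^6)$ is of the form $(\tau,i)=\gamma\cdot(\tau_0,i_0)$ for a unique $\gamma\in G$. Frame $(\tau,i)$ so that the two framings correspond under the isomorphism in Theorem \ref{sko}, and let $W$ be the resulting filling. By \eqref{quot}, $[W\cup-W_0]\in\gamma+\Z c$.

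The double cover of $W\cup-W_0$ is the union of the two exteriors. Its class $x$ has value 1 on the meridian, so it restricts to the Alexander duals of $[M]$. By Theorem \ref{sko}, and up to an overall sign fixed by the orientation conventions, $i$ differs from $i_0$ by
$$a[W\cup-W_0]=a(\gamma)\in\Z\cong C^3_3 .$$
The homomorphism $a:G\to\Z$ has image $2\Z$ and kernel $\Z_4$. So the forgetful map to $Emb(M,S^6)$ is four-to-one onto the $2\Z$-orbit of $i_0$. For $M=S^3$ we can take $\tau_0$ linear and $i_0$ unknotted. \qed

\bigskip\noindent
Proof of Theorem \ref{inv}: Form the equivariant connected sum of two framed involutions inside their tubular neighbourhoods. Its filling is obtained by gluing the two given fillings along $D^3\times\RP^2$. This operation on fillings commutes with adding a closed $Q$-manifold to either summand. The linear involution $\ell$ is neutral for connected sum, so
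$$(\gamma\cdot\ell)\,\#\,\tau=\gamma\cdot(\ell\,\#\,\tau)=\gamma\cdot\tau\qquad\text{for all }\gamma\in G,\ \tau\in Inv_M(S^6).$$
By Corollary \ref{torsor}, the map $\gamma\mapsto\gamma\cdot\ell$ is a bijection $G\to Inv_{S^3}(S^6)$. The formula for $M=S^3$ shows that it is an isomorphism of groups. For general $M$, it identifies the action by connected sum with the free and transitive action of $G\cong\Z\oplus\Z_4$. \qed

\end{document}
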